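\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\def\R{\mathbf{R}}
\def\PP{\mathbf{P}}
\def\E{\mathbf{E}}
\def\FC{\mathcal{F}}
\def\1{\mathbf{1}}
\def\al{\alpha}
\def\pa{\partial}
\def\ep{\epsilon}
\def\de{\delta}
\def\ka{\varkappa}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of well-posedness for nonlinear diffusions depending on the median or VaR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Kurtz, Kolokoltsov proved in 2012 that McKean-Vlasov diffusions whose coefficients depend on a quantile of the current distribution are well posed. His proof and its later extensions rest on two-sided bounds for heat kernels and on estimates for derivatives. We use elementary changes of measure instead. They give a single Lipschitz estimate for quantiles, after which the usual Picard iteration settles all cases at once, on any time interval. The coefficients need only be Lipschitz continuous.
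\end{abstract}

{\bf Key words:} McKean-Vlasov diffusion, quantile, median, value at risk (VaR), Girsanov theorem, generalized coupling.

\section{Main results}

We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, $x^j$ for the coordinates of $x\in\R^d$, and $H^2_1(\R^d)$ for the space of functions that are integrable together with their distributional derivatives of the first two orders.

For $p\in(0,1)$, the $p$-quantile of a real random variable $Y$ is
\[
Q_p(Y)=\min\{y:\ \PP(Y\le y)\ge p\}.
\]
The median corresponds to $p=1/2$ and the VaR to small $p$. Fix $\al\in(0,1)^d$ and $T>0$. For a random vector $X$ let $Q_\al(X)$ be the vector with coordinates $Q_{\al_j}(X^j)$. If $X$ has density $u$, we also denote it by $Q_\al(u)$.

We study the nonlinear SDE
\begin{equation}
\label{eqSDE}
dX_t=b(t,X_t,Q_\al(X_t))\,dt+\si(t,X_t,Q_\al(X_t))\,dW_t,\qquad t\in[0,T],
\end{equation}
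where $W$ is a $d$-dimensional Brownian motion independent of $X_0$, under two assumptions.

\medskip
\noindent{\bf (H1)} The vector $b$ and the invertible $d\times d$ matrix $\si$ are Borel functions with $|b|,|\si|,|\si^{-1}|\le M$ and
\[
|b(t,x,\om)-b(t,x',\om')|+|\si(t,x,\om)-\si(t,x',\om')|\le\ka\,(|x-x'|+|\om-\om'|).
\]

\noindent{\bf (H2)} For each $j$, the function $p\mapsto Q_p(X_0^j)$ is Lipschitz continuous in a neighborhood of $\al_j$.
\medskip

Condition (H2) holds if $X_0$ is deterministic, as the quantile functions are then constant. It also holds if $X_0$ has a strictly positive continuous density, as the marginal densities are then bounded below on compact sets.

\begin{theorem}
\label{thSDE}
Under (H1) and (H2), equation \eqref{eqSDE} has a strong solution. It is unique, both pathwise and in law.
\end{theorem}

If (H1) holds for every $T$, uniqueness extends the solution to all positive times. With $a=\si\si^{T}$, the equation for the densities is
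\begin{equation}
\label{eqPDE}
\frac{\pa u_t}{\pa t}=\frac12\sum_{i,k}\pa_i\pa_k\big[a_{ik}(t,x,Q_\al(u_t))u_t\big]-\dv\big[b(t,x,Q_\al(u_t))u_t\big].
\end{equation}
By a solution we mean a curve of probability densities, continuous in $L_1(\R^d)$ on $[0,T]$, that satisfies \eqref{eqPDE} in the sense of distributions. Uniqueness in this class includes uniqueness of classical solutions. Unit mass is only a normalization, because the equation conserves mass. Let $V=\frac12\sum_{i,k}\pa_i\pa_ka_{ik}-\dv b$ be the zero order coefficient obtained on expanding \eqref{eqPDE}.

\begin{theorem}
\label{thPDE}
Assume (H1) and let $u_0$ be a strictly positive continuous probability density.

(i) Equation \eqref{eqPDE} has exactly one solution starting from $u_0$. It is strictly positive and continuous on $[0,T]\times\R^d$.

(ii) If $a$ has bounded second derivatives in $x$, then $u_t\in H^2_1(\R^d)$ for almost all $t$, and \eqref{eqPDE} holds almost everywhere.

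(iii) If in addition $a,b$ are continuous in $t$ and $V$ is H\"older continuous in $x$, uniformly in $(t,\om)$, then $u_t\in C^2(\R^d)\cap H^2_1(\R^d)$ and \eqref{eqPDE} holds pointwise for all $t>0$.
\end{theorem}

The hypotheses of Kolokoltsov's theorems on diffusions \cite[Theorems 1.1--1.3]{Ko} imply (H1). (Where \cite{Ko} imposes smoothness only on $\si^2$, we understand $\si$ to be the positive square root, which is then Lipschitz.) Thus Theorem \ref{thSDE} contains his Theorem 1.3, and Theorem \ref{thPDE} gives his Theorems 1.1 and 1.2, without the requirement $u_0\in H^2_1$.

One point of regularity in those statements needs correcting. Under their literal hypotheses there can be exceptional times at which $u_t$ belongs neither to $C^2$ nor to $H^2_1$, even when the equation is linear (Remark \ref{remexample}). So ``almost all'' cannot be dropped from (ii). The proof of \cite[Theorem 1.2]{Ko} uses Proposition 4.1(ii) there, which requires two bounded derivatives of $V$. In that case (iii) applies.

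\section{Discussion}

Equations of type \eqref{eqSDE} come from the asset pricing model of Crisan, Kurtz and Lee \cite{CKL}. Kolokoltsov \cite{Ko} replaces the quantile by a given curve $\om$ and looks for a fixed point of the map that sends $\om$ to the quantile curve of the resulting diffusion. We keep this reduction. The difficulty is to show that the map is Lipschitz.

In \cite{Ko} this is done through densities. Two-sided Gaussian bounds make the quantile Lipschitz in the $L_1$ norm. Bounds for the first and second derivatives of the heat kernel, and for the propagators in $H^2_1$, make the density Lipschitz in $\om$. The argument varies according to whether $\si$ depends on $\om$ and whether the initial law is a point mass, and it is carried out for short times and then iterated. Hu, Kouritzin and Zheng \cite{HKZ} extend the scheme to degenerate systems. Deng and Zhang \cite{DZ} extend it to H\"older coefficients in dimension one, and obtain a global contraction from a Volterra inequality, as we do below. Both papers again use two-sided heat kernel bounds.

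Our proof of Theorem \ref{thSDE} does not use even the existence of a density. Let two curves $\om,\om'$ be at a small distance $N$, and let $q$ be the $j$th quantile produced by $\om$ at time $t$. A drift that moves the paths by $O(N)$ can raise the probability of ending below $q$ to at least $\al_j+cN$. A second drift can keep the diffusion for $\om'$ within $RN+O(N)$ of these paths, while changing probabilities by at most $CN/R^2$. For a large constant $R$ the gain exceeds the loss, so the quantile moves by $O(N)$. The tools are Ito's formula, martingale representation, Girsanov's theorem and Pinsker's inequality.

Both steps adapt known ideas. The first is a crude form of Gaussian isoperimetry, for which martingale proofs were given in \cite{CHL} and \cite{BM}; the drift is that of F\"ollmer \cite{Fo}. The second is a generalized coupling. Steering one solution towards another and paying for the control by Girsanov's theorem and Pinsker's inequality is the strategy of Kulik and Scheutzow \cite{KS}, see also \cite{HMS}. Here the control is the gradient of a barrier, which gives the bound on the distance with probability arbitrarily close to one at no extra cost.

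Linear parabolic theory enters only at the end, to translate Theorem \ref{thSDE} into Theorem \ref{thPDE} once the fixed point is known. We do not treat the analog for stable-like processes given in \cite[Theorem 1.4]{Ko}, nor the settings of \cite{HKZ} and \cite{DZ}.

\section{Two changes of measure}

For a Borel curve $\om:[0,T]\to\R^d$, let $X^\om$ be the unique strong solution of the ordinary SDE
\begin{equation}
\label{eqfrozen}
dX_s=b(s,X_s,\om_s)\,ds+\si(s,X_s,\om_s)\,dW_s
\end{equation}
starting from $X_0$. Let $(\FC_s)$ be the augmented filtration generated by $X_0$ and $W$. In this section and the next we fix $t\in(0,T]$ and a coordinate $j$, and put
\[
F^\om(y)=\PP(X^{\om,j}_t\le y),\qquad \|f\|=\Big(\int_0^t|f_s|^6\,ds\Big)^{1/6}.
\]
Positive constants $c,C$ may change from line to line. They depend only on $d,T,M,\ka,\al$ and the law of $X_0$, and never on $t$ or $\om$.

The first proposition makes an event more likely by means of a small drift.

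\begin{prop}
\label{propgain}
Let $A\in\FC_t$, $m_0=\PP(A|\FC_0)$ and $0<\eta\le1/2$. There exist a probability measure $\PP'$, equivalent to $\PP$ and equal to it on $\FC_0$, and a progressively measurable process $v$, such that $W'=W-\int_0^\cdot v_s\,ds$ is an $(\FC_s)$-Brownian motion under $\PP'$ and
\[
\int_0^t|v_s|^2\,ds\le4\eta^2,\qquad \PP'(A)\ge\PP(A)+\frac\eta2\,\E[m_0(1-m_0)].
\]
\end{prop}

\begin{proof}
By martingale representation, $m_s=\PP(A|\FC_s)$ satisfies $dm_s=(\phi_s,dW_s)$ for some $\phi$. Let $\tau$ be the first time at which $\int_0^\cdot|\phi_s|^2ds$ reaches $1$, or $t$ if this does not happen before $t$. The martingale
\[
D_s=1+\eta(m_{s\wedge\tau}-m_0)
\]
takes values in $[1/2,3/2]$, and $dD_s=D_s(v_s,dW_s)$ with $v_s=\eta\phi_s\1_{s\le\tau}/D_s$. The bound on $v$ follows, and Girsanov's theorem applies to $\PP'=D_t\PP$.

Put $\gamma=\E(m_\tau-m_0)^2=\E\int_0^\tau|\phi_s|^2ds$, so that $\gamma\ge\PP(\tau<t)$. Since $m_t=\1_A$,
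\[
\PP'(A)-\PP(A)=\eta\,\E[(m_\tau-m_0)m_t]=\eta\gamma .
\]
On the other hand,
\[
\E[m_0(1-m_0)]=\E(m_t-m_0)^2=\gamma+\E(m_t-m_\tau)^2\le\gamma+\PP(\tau<t)\le2\gamma. \qedhere
\]
\end{proof}

The second proposition compares an approximate solution of \eqref{eqfrozen} with the exact one.

\begin{prop}
\label{proploss}
On any filtered probability space with a Brownian motion $W$, let $d\xi_s=\beta_s\,ds+\Sigma_s\,dW_s$, where $\xi_0$ has the law of $X_0$ and
\[
|\beta_s-b(s,\xi_s,\om_s)|+|\Sigma_s-\si(s,\xi_s,\om_s)|\le\ep_s,\qquad s\le t,
\]
for a bounded deterministic Borel function $\ep$. Then, for all $y\in\R$ and $r>0$,
\[
\PP(\xi^j_t\le y)\le F^\om(y+r)+Cr^{-2}\|\ep\|^3 .
\]
\end{prop}

\begin{proof}
On the ball $|z|<1$ put $g=(1-|z|^2)^{-1}$ and $U(z)=(g-1)^3=|z|^6g^3$. Then
\[
\nabla U=6|z|^4g^4z,\qquad |\nabla^2U|\le C|z|^4g^5 .
\]
For $\de\ge0$ and $\theta=\ka|z|+\de$ we have
\begin{equation}
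\label{eqbarrier}
\begin{split}
\theta|\nabla U|+\tfrac12\theta^2|\nabla^2U|
&\le C(|z|^2+\de^2)|z|^4g^5\le C\de^6+C|z|^6g^{15/2}\\
&\le C\de^6+CU+\tfrac12|\nabla U|^2 .
\end{split}
\end{equation}
The second step is Young's inequality. The third holds because $\frac12|\nabla U|^2=18|z|^{10}g^8$ exceeds $C|z|^6g^{15/2}$ when $g$ is larger than some constant $g_0$, while $|z|^6g^{15/2}\le g_0^{9/2}U$ otherwise.

Fix $n\ge1$. Let $Y_0=\xi_0$, $Z=(Y-\xi)/r$ and
\[
dY_s=b(s,Y_s,\om_s)\,ds+\si(s,Y_s,\om_s)\,dW_s-r\nabla U(Z_s)\1_{s\le\tau}\,ds,
\]
where $\tau$ is the first time at which $U(Z)$ reaches $n$, or $t$ if this does not happen before $t$. Since $\nabla U$ is bounded and Lipschitz on the ball $\{U\le n\}$, this equation can be solved up to $\tau$ and then continued without its last term.

Up to time $\tau$ we have $dZ_s=(\tilde\beta_s-\nabla U(Z_s))\,ds+\tilde\Sigma_s\,dW_s$ with $|\tilde\beta_s|+|\tilde\Sigma_s|\le\ka|Z_s|+\ep_s/r$. By Ito's formula and \eqref{eqbarrier}, the drift of $U(Z_s)$ is at most
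\[
C(\ep_s/r)^6+CU(Z_s)-\tfrac12|\nabla U(Z_s)|^2 .
\]
As $U(Z_0)=0$, taking expectations and using Gronwall's lemma gives
\begin{equation}
\label{eqenergy}
\E U(Z_\tau)+\frac12\,\E\int_0^\tau|\nabla U(Z_s)|^2ds\le Cr^{-6}\|\ep\|^6,
\end{equation}
with $C$ independent of $n$. In particular $\PP(\tau<t)\le Cr^{-6}\|\ep\|^6/n$.

The process $f_s=r\si^{-1}(s,Y_s,\om_s)\nabla U(Z_s)\1_{s\le\tau}$ is bounded. By Girsanov's theorem, $Y$ has the law of $X^\om$ under
\[
\tilde\PP=\exp\Big\{\int_0^t(f_s,dW_s)-\frac12\int_0^t|f_s|^2ds\Big\}\,\PP .
\]
The relative entropy of $\PP$ with respect to $\tilde\PP$ is $H=\frac12\E\int_0^t|f_s|^2ds$, and $H\le Cr^{-4}\|\ep\|^6$ by \eqref{eqenergy}. By Pinsker's inequality the two measures differ on any event by at most $\sqrt{H/2}$. Since $|Y_t-\xi_t|<r$ when $\tau=t$,
\[
\PP(\xi^j_t\le y)-\PP(\tau<t)\le\PP(Y^j_t\le y+r)\le F^\om(y+r)+Cr^{-2}\|\ep\|^3 .
\]
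Let $n\to\infty$.
\end{proof}

\section{Sensitivity analysis for quantiles}

Put $\hat\om_s=Q_\al(X^\om_s)$. To apply Proposition \ref{propgain} we need to know that $X_0$ does not already decide on which side of the quantile the process ends.

\begin{prop}
\label{propvar}
For every Borel curve $\om$, the number $q=\hat\om^j_t$ and the conditional probability $m_0=\PP(X^{\om,j}_t\le q\,|\,\FC_0)$ satisfy
\[
|q|\le C,\qquad \E[m_0(1-m_0)]\ge c\sqrt t .
\]
\end{prop}

\begin{proof}
Let $\Delta=(X^{\om,j}_t-X^j_0)/\sqrt t$ and $S=M(1+\sqrt T)$, so that $\E\Delta^2\le S^2$. By (H2), the function $G(p)=Q_p(X^j_0)$ has a Lipschitz constant $\ell$ on some interval $I=[\al_j-\rho,\al_j+\rho]\subset(0,1)$. For $K=S/\sqrt\rho$, Chebyshev's inequality gives $\PP(|\Delta|>K)\le\rho$. Hence
\[
G(\al_j-\rho)-K\sqrt t\le q\le G(\al_j+\rho)+K\sqrt t .
\]
So $q$ is bounded, and $|G(p_0)-q|\le K\sqrt t$ for some $p_0\in I$. With $K'=K+\ell$, it follows that $|G(p)-q|\le K'\sqrt t$ for all $p\in I$ with $|p-p_0|\le\sqrt t$. Since $G$ maps the uniform law on $(0,1)$ to the law of $X^j_0$,
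\[
\PP\big(|X^j_0-q|\le K'\sqrt t\big)\ge\min(\sqrt t,\rho)\ge c\sqrt t .
\]
On this event $m_0\ge\PP(\Delta<-K'|\FC_0)$ and $1-m_0\ge\PP(\Delta>K'|\FC_0)$. It remains to bound these two probabilities below, and for this we may take $X_0$ to be an arbitrary fixed point.

Let $\lambda=K'+2S$ and let $e_j$ be the $j$th unit vector. The Girsanov density $D$ that adds the drift $\pm\lambda t^{-1/2}e_j$ to \eqref{eqfrozen} on $[0,t]$ satisfies $\E D^2\le e^{\lambda^2M^2}$. Under $D\PP$ the second moment of $\pm\Delta-\lambda$ is at most $S^2$, so the event $\{\pm\Delta>K'\}$ has probability at least $3/4$. By the Cauchy-Schwarz inequality,
\[
\PP(\pm\Delta>K')\ge(3/4)^2e^{-\lambda^2M^2}. \qedhere
\]
\end{proof}

We can now prove the main estimate.

\begin{prop}
\label{propmain}
For all bounded Borel curves $\om,\om'$,
\begin{equation}
\label{eqmain}
|\hat\om_t-\hat\om'_t|^6\le C\int_0^t|\om_s-\om'_s|^6\,ds .
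\end{equation}
\end{prop}

\begin{proof}
Let $N=\|\om-\om'\|$. We must show that $|\hat\om_t-\hat\om'_t|\le CN$. If $N=0$, the two processes coincide. Otherwise, by cutting the segment from $\om$ to $\om'$ into equal parts, we may assume that $N\le\sqrt t/2$.

Write $X=X^\om$ and $q=\hat\om^j_t$. Apply Proposition \ref{propgain} with $A=\{X^j_t\le q\}$ and $\eta=N/\sqrt t$. By Proposition \ref{propvar},
\[
\PP'(A)\ge\al_j+cN .
\]
The process $\xi=X-\int_0^\cdot\si(s,X_s,\om_s)v_s\,ds$ satisfies
\[
|\xi_s-X_s|\le 2M\eta\sqrt t=2MN,\qquad d\xi_s=b(s,X_s,\om_s)\,ds+\si(s,X_s,\om_s)\,dW'_s .
\]
So under $\PP'$ it meets the conditions of Proposition \ref{proploss} for the curve $\om'$, with $\ep_s=\ka(2MN+|\om_s-\om'_s|)$ and $\|\ep\|\le CN$. On $A$ we have $\xi^j_t\le q+2MN$. Taking $r=RN$, we get
\[
F^{\om'}(q+2MN+RN)\ge\PP'(A)-CN/R^2\ge\al_j+cN-CN/R^2\ge\al_j
\]
for a sufficiently large constant $R$. Thus the $j$th coordinate of $\hat\om'_t-\hat\om_t$ is at most $(2M+R)N$. Exchanging $\om$ and $\om'$ completes the proof.
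\end{proof}

\section{Proof of the Theorems}

{\it Proof of Theorem \ref{thSDE}.}
The quantile curve of any continuous process $X$ is Borel, because $Q_{\al_j}(X^j_t)\le y$ is equivalent to $\PP(X^j_t\le y)\ge\al_j$. By Proposition \ref{propvar}, the map $\om\mapsto\hat\om$ therefore sends all Borel curves into the Banach space of bounded Borel curves with the supremum norm. By \eqref{eqmain}, its $n$th iterate has Lipschitz constant at most $((CT)^n/n!)^{1/6}$ on this space. This is less than one for large $n$, so the map has exactly one fixed point $\om^*$.

The process $X^{\om^*}$ is a strong solution of \eqref{eqSDE}. Conversely, let $X$ be any solution with the given initial law, on any probability space, and let $\om$ be its quantile curve. Then $X$ solves \eqref{eqfrozen}, so $\om=\hat\om$ and hence $\om=\om^*$. Both kinds of uniqueness now follow from those for \eqref{eqfrozen}. \qed

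\medskip
{\it Proof of Theorem \ref{thPDE}.}
Let $X_0$ have density $u_0$, so that (H2) holds. We use three standard facts about the linear equation obtained from \eqref{eqPDE} by replacing $Q_\al(u_t)$ with one fixed Borel curve $\om_t$.

(a) Every weakly continuous curve of probability measures that solves it and starts from $u_0$ is the curve of laws of $X^\om_t$. This is the superposition principle for bounded coefficients \cite[Theorem 2.6]{Fi}, combined with uniqueness in law for \eqref{eqfrozen}.

(b) It has a weak solution $u$ starting from $u_0$ that is strictly positive and continuous on $[0,T]\times\R^d$ and bounded in $L_1$. This holds for every uniformly parabolic equation $\pa_tu=\dv(\frac12a\nabla u+hu)$ with bounded measurable coefficients \cite{Ar}; here $h=\frac12\dv a-b$.

(c) This solution obeys the following interior estimates, in which $0<t_0<T$, $B_r(y)$ is a ball, and the constants may depend on $t_0$ and the coefficients but not on $y$. Under the hypothesis of (ii), the norms of $u,\nabla u,\nabla^2u,\pa_tu$ in $L_2([t_0,T]\times B_1(y))$ are at most a constant times $\int_0^T\!\int_{B_2(y)}u\,dx\,dt$. Under those of (iii), the same bound holds for $\sup_{t_0\le t\le T}\|u_t\|_{C^{2+\nu}(B_1(y))}$ with some $\nu>0$. These are the local maximum estimate \cite{Li96} followed by the Sobolev estimate \cite{Kr} or the Schauder estimate \cite{Br,Li92} for coefficients measurable in time.

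Let $u$ be the solution in (b) for $\om=\om^*$. Testing the equation with cut-off functions $\varphi(x/n)$ shows that each $u_t$ has mass one. By Scheff\'e's lemma $u_t$ is then continuous in $L_1$. By (a) it is the density of $X^{\om^*}_t$, so $Q_\al(u_t)=\om^*_t$ and $u$ solves \eqref{eqPDE}. If $u'$ is any solution of \eqref{eqPDE} starting from $u_0$ and $\om_t=Q_\al(u'_t)$, then by (a) $u'_t$ is the density of $X^\om_t$. Hence $\om=\hat\om$, so $\om=\om^*$ and $u'=u$. This proves (i).

Integrating the estimates in (c) over $y\in\R^d$ gives $\int_{t_0}^T\|u_t\|_{H^2_1}dt<\infty$ in case (ii) and $\sup_{t_0\le t\le T}\|u_t\|_{H^2_1}<\infty$ in case (iii). In both cases all the terms of the equation are functions, so it holds almost everywhere.

Finally, $\om^*$ is continuous, because $u_t$ is strictly positive and continuous in $L_1$. So in case (iii) the coefficients of the expanded equation, as well as $\nabla u$ and $\nabla^2u$, are continuous in $t$ as distributions. Being locally bounded and equicontinuous in $x$, they are jointly continuous for $t>0$. Hence so is $\pa_tu$, and the equation holds pointwise. \qed

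\begin{remark}
\label{remexample}
The following example is not needed for the proofs. It shows that the exceptional times in (ii) do occur. Let $d=1$, $T\ge1$, $b=0$, let $u_0$ be Gaussian, and let $\chi:\R\to[0,1]$ be continuous, supported in $[1,4]$ and not identically zero. Put
\[
a(t,x)=1-\sum_{k\ge1}\theta_k(1-t)\cos(2^kx),\qquad \theta_k(s)=4^{-k}\chi(4^ks).
\]
At most one term is nonzero at any time, and $\sum_k\theta_k(s)\le\min(s,1/4)$ for $s\ge0$. So $\si=\sqrt a$ is continuous and uniformly elliptic, with two bounded derivatives in $x$, as \cite[Theorem 1.2]{Ko} requires. The Fourier transform $\psi_t$ of $u_t$ satisfies
\begin{multline*}
\lambda^2\psi_1(\lambda)=\lambda^2e^{-\lambda^2/2}\psi_0(\lambda)\\
+\sum_k\int_0^1\frac{\lambda^4}4e^{-\lambda^2s/2}\theta_k(s)\big[\psi_{1-s}(\lambda-2^k)+\psi_{1-s}(\lambda+2^k)\big]\,ds .
\end{multline*}
The weights in front of the brackets have total mass at most one, so $|\psi_1(\lambda)|\le C/(1+\lambda^2)$. The functions $\psi_t$ vanish at infinity uniformly in $t$, because $\{u_t\}$ is compact in $L_1$. For $\lambda=2^n+\zeta$ and $n\to\infty$, only the term $\psi_{1-s}(\lambda-2^n)$ therefore survives, and
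\[
4^n\psi_1(2^n+\zeta)\to c_0\psi_1(\zeta),\qquad c_0=\frac14\int e^{-s/2}\chi(s)\,ds>0 .
\]
Let $\varphi\ge0$ be a nonzero test function. By the convolution formula and dominated convergence, $4^n$ times the Fourier transform of $\varphi u_1$ at $2^n$ tends to $c_0\int\varphi u_1\,dx>0$. By the Riemann-Lebesgue lemma, $(\varphi u_1)''\notin L_1$. Thus $u_1$ is neither in $H^2_1(\R)$ nor in $C^2(\R)$.
\end{remark}

\end{document}
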